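\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Derivatives of the Gamma function at rational points]{Approximation measures and linear independence for derivatives of the Gamma function at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the values of the first $s$ Bell polynomials at points involving Euler's constant and Hurwitz zeta values have simultaneous approximation exponent at most $1+O(\sqrt{(\log s)/s})$. The measure is effective and its main term is best possible. It follows that, for every rational number $\xi\notin\{0,-1,-2,\ldots\}$ with denominator $d$, at least $\frac1{16}\sqrt{s/\log(ds)}$ of the numbers $\Gamma(\xi),\Gamma'(\xi),\ldots,\Gamma^{(s)}(\xi)$ are linearly independent over $\Q$. A bound of the same order holds for Morita's $p$-adic Gamma function at the origin.
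\end{abstract}

\maketitle

\section{Introduction}

In 2007, A.~I.~Aptekarev and his coauthors \cite{ap} produced rational approximations to Euler's constant $\gamma=-\Gamma'(1)$ from a linear recurrence with polynomial coefficients. T.~Rivoal \cite{ri} went on to constants related to higher derivatives of the Gamma function. In 2010, Kh.~and T.~Hessami Pilehrood \cite{hp} constructed, for each integer $a\ge2$, explicit simultaneous approximations to the first $a-1$ of the numbers
\begin{equation}
Y_k\bigl(\gamma,\ 1!(2a-1)\zeta(2),\ \ldots,\ (k-1)!\,(a+(-1)^k(a-1))\zeta(k)\bigr),\qquad k\ge1,
\label{hpnumbers}
\end{equation}
where $Y_k$ is the complete Bell polynomial. Later constructions for $\gamma$ can be found in \cite{ka,wv}. All these approximations converge too slowly to prove irrationality or to give a lower bound for other approximations. Two questions therefore remain: how many of these numbers are linearly independent, and how well can they be approximated by rationals with a common denominator?

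The first question has seen much recent progress. Using the reflection formula and the transcendence of $\pi$, M.~R.~Powers \cite{po} showed that at least $\sqrt s-5/2$ of the numbers $\Gamma'(\xi),\ldots,\Gamma^{(s)}(\xi)$ are transcendental when $2\xi$ is an integer and $\xi$ is not a pole. For other rational $\xi$, his result says that one of the two sequences $\Gamma^{(k)}(\xi)$, $\Gamma^{(k)}(1-\xi)$ has infinitely many transcendental terms, without saying which. In December 2026, OpenAI \cite{oa} announced the algebraic independence of $\pi,\zeta(3),\zeta(5),\ldots$. From this, A.~Fradin and A.~Bendahi \cite{fb} deduced that $1,\Gamma'(1),\Gamma''(1),\ldots$ satisfy at most one linear relation over $\overline{\Q}$, up to a scalar. They ask for an extension to rational arguments \cite[Problem 6.5]{fb}, where the Riemann zeta values no longer suffice.

Independence statements by themselves do not answer the second question. The relation $\Gamma''(1)-\Gamma'(1)^2=\pi^2/6$ bounds the simultaneous approximation exponent of $\Gamma'(1),\Gamma''(1)$ by twice the irrationality exponent of $\pi^2$, a bound which is at least $4$.

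In this paper, we show that the simultaneous approximation exponent of the first $s$ derivatives, divided by the value of the function, tends to $1$ as $s\to\infty$. This holds at every rational point and for a general class of products of Gamma functions. It gives a lower bound for the number of linearly independent derivatives at each rational point separately.

Let us fix the notation. The complete Bell polynomials are defined by
$$
\exp\left(\sum_{m=1}^{\infty}x_m\frac{x^m}{m!}\right)=\sum_{k=0}^{\infty}Y_k(x_1,\ldots,x_k)\frac{x^k}{k!}.
$$
We write $(z)_m=z(z+1)\cdots(z+m-1)$, $\psi=\Gamma'/\Gamma$ and $\zeta(m,z)=\sum_{j\ge0}(j+z)^{-m}$. Take a real number $c$ and, for $i=1,\ldots,h$, numbers
$$
a_i\in\Q\setminus\{0,-1,-2,\ldots\},\qquad b_i\in\Z\setminus\{0\},\qquad e_i\in\{1,-1\}.
$$
Let $d\ge1$ be a common denominator of the $a_i$, and put $B=|b_1|+\cdots+|b_h|$. Consider the expansion
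\begin{equation}
\Phi(x):=e^{cx}\prod_{i=1}^h\left(\frac{\Gamma(a_i+b_ix)}{\Gamma(a_i)}\right)^{e_i}=\sum_{k=0}^\infty\alpha_k\frac{x^k}{k!}.
\label{phi}
\end{equation}
Then $\alpha_0=1$ and $\alpha_k=Y_k(x_1,\ldots,x_k)$, where
$$
x_1=c+\sum_{i=1}^he_ib_i\psi(a_i),\qquad
x_m=(-1)^m(m-1)!\sum_{i=1}^he_ib_i^m\zeta(m,a_i),\quad m\ge2.
$$
The Gamma factors in (\ref{phi}) could cancel completely, so some hypothesis is needed. We suppose that
\begin{equation}
\sigma(\omega):=\sum_{i:\ a_i+b_i\omega\in\Z}e_i\sgn b_i\ne0\qquad\text{for some }\omega\in\Q.
\label{cond}
\end{equation}
The sum of $\sigma(\omega)$ over $\omega\in\Q/\Z$ equals $\sum e_ib_i$. Hence (\ref{cond}) holds whenever $\sum e_ib_i\ne0$.

Our main result is the following.

\begin{theorem}\label{t1}
Suppose that {\rm(\ref{cond})} holds. Let $s\ge2$ be an integer such that
$$
\eta:=16\sqrt{\frac{B\log(ds)}{s}}\le1.
$$
Then for all integers $p_1,\ldots,p_s$ and $q\ge q_0$ we have
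$$
\max_{1\le k\le s}\left|\alpha_k-\frac{p_k}{q}\right|>\frac1{q^{1+\eta}}.
$$
The constant $q_0$ is effectively computable from $s$, the $a_i$, the $b_i$ and an upper bound for $|c|$.
\end{theorem}

By Dirichlet's theorem, the exponent $1+\eta$ cannot be replaced by a number smaller than $1+1/s$.

\begin{corollary}\label{c1}
Suppose that {\rm(\ref{cond})} holds. Then for every $s\ge2$,
$$
\dim_{\Q}(\Q+\Q\alpha_1+\cdots+\Q\alpha_s)\ge\frac1{16}\sqrt{\frac{s}{B\log(ds)}}.
$$
\end{corollary}

For $\Phi(x)=\Gamma(\xi+x)/\Gamma(\xi)$ we obtain an analogue of the Ball--Rivoal theorem \cite{br}.

\begin{corollary}\label{c2}
Let $\xi\in\Q\setminus\{0,-1,-2,\ldots\}$ have denominator $d$. Then for every $s\ge2$,
$$
\dim_{\Q}\bigl(\Q\,\Gamma(\xi)+\Q\,\Gamma'(\xi)+\cdots+\Q\,\Gamma^{(s)}(\xi)\bigr)\ge\frac1{16}\sqrt{\frac{s}{\log(ds)}}.
$$
In particular, infinitely many of the numbers $\Gamma^{(k)}(\xi)$ lie outside any given number field.
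\end{corollary}

\begin{example}
For $\Phi(x)=\Gamma(1-x)^a\,\Gamma(1+x)^{a-1}$, the $\alpha_k$ are the numbers (\ref{hpnumbers}). Here $d=1$, $B=2a-1$ and $\sum e_ib_i=-1$. So Theorem \ref{t1} applies as soon as $s/\log s\ge256(2a-1)$. For $a=1$ it reads
$$
\max\left\{\Bigl|\gamma-\frac{p_1}q\Bigr|,\ \Bigl|\gamma^2+\zeta(2)-\frac{p_2}q\Bigr|,\ \ldots,\ \Bigl|(-1)^s\Gamma^{(s)}(1)-\frac{p_s}q\Bigr|\right\}>q^{-1-16\sqrt{(\log s)/s}}.
$$
\end{example}

\begin{example}
For $\Phi(x)=\Gamma(1-x)/\Gamma(1+x)$ we have $d=1$, $B=2$, $\sum e_ib_i=-2$ and
$$
\alpha_k=Y_k\bigl(2\gamma,\ 0,\ 2\cdot2!\,\zeta(3),\ 0,\ 2\cdot4!\,\zeta(5),\ \ldots\bigr).
$$
These numbers do not involve $\pi$, so measures for $\pi$ give no information about them.
\end{example}

The method also applies to Morita's $p$-adic Gamma function $\Gamma_p$ \cite{mo}.

\begin{theorem}\label{t2}
For every prime $p$ there is a constant $c_p>0$ such that, for all $s\ge2$,
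$$
\dim_{\Q}\bigl(\Q+\Q\,\Gamma_p'(0)+\cdots+\Q\,\Gamma_p^{(s)}(0)\bigr)\ge c_p\sqrt{\frac{s}{\log s}}.
$$
\end{theorem}

We should say what these results do not achieve. They do not prove the irrationality of $\gamma$ or of any prescribed derivative. The method cannot detect $\gamma$, because $c$ is arbitrary and may be chosen to make $\alpha_1$ rational. The interest of Corollary \ref{c2} lies in the case $2\xi\notin\Z$; for $\xi=1$ the result of \cite{fb} is far stronger. A theorem on Dirichlet $L$-values that implies the Chowla--Milnor conjecture has also been announced (see \cite{li}). We have not examined it, and it may give more than the real dimension bounds above. Theorem \ref{t1} appears to be new for all the products considered here, including $\Gamma(1+x)$. Our proofs use none of these announcements.

The proof rests on an interpolation determinant in the sense of M.~Laurent \cite{la}. It is built from Fel'dman's binomial polynomials, and a difference version of Shidlovskii's lemma \cite{sh} shows that it does not vanish. The order of magnitude $\sqrt{s/\log s}$ is that of S.~Fischler's bound \cite{fi} for odd zeta values, and we borrow from that work the idea of arranging for denominators of size $e^{O(n\log s)}$ instead of $e^{O(ns)}$. Determinants of growing size also underlie Fauzan's proof \cite{fa} that $\zeta(5)$ is irrational. Difference equations are used for non-vanishing in \cite{flsz}, and for a dimension bound for Hurwitz zeta values of a single weight in \cite{li}. What makes the Gamma function accessible is that its factorial growth can be divided out of each row of the determinant at no arithmetic cost.

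\section{Analytical construction}\label{s2}

In Sections \ref{s2}--\ref{s6} we keep the hypotheses of Theorem \ref{t1}. The inequality $\eta\le1$ implies $s\ge256B\log2>177B\ge177h$. Put
\begin{equation}
r:=\left\lfloor\frac{s-h+1}2\right\rfloor\ge0.49\,s,\qquad \Lambda:=14B\log(ds).
\label{param}
\end{equation}
Let $n$ be a large integer. The constants in the symbols $O$, and the meaning of ``large'', depend effectively on the same data as $q_0$. We denote by $[x^k]f$ the coefficient of $x^k$ in a power series $f$.

For $1\le i\le h$ and $0\le j<n$, put
$$
w_i(t):=4|b_i|n+e_ib_it,\qquad m_{ij}:=w_i(j),\qquad \beta_i:=|b_i|n.
$$
The $m_{ij}$ are integers between $3\beta_i$ and $5\beta_i$. Let us consider the function
$$
K(t):=\prod_{i=1}^h\Gamma\bigl(a_i+e_iw_i(t)\bigr)^{e_i}
$$
and the polynomials
$$
P_j(x):=\prod_{i:\,e_i=1}\frac{(a_i+b_ix)_{m_{ij}}}{m_{ij}!}\ \prod_{i:\,e_i=-1}\frac{(a_i+b_ix-m_{ij})_{m_{ij}}}{m_{ij}!}\in\Q[x].
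$$
Each Pochhammer symbol has only simple zeros, so
\begin{equation}
\ord_{x=0}P_j\le h.
\label{ordP}
\end{equation}
Since $a_i+e_iw_i(j+x)=a_i+b_ix+e_im_{ij}$, the functional equation of the Gamma function gives
\begin{equation}
K(j+x)=P_j(x)\prod_{i=1}^h m_{ij}!\,\Gamma(a_i+b_ix)^{e_i}.
\label{KP}
\end{equation}

Let $D_m$ be the least common multiple of $1,\ldots,m$, with $D_0=1$, and put
$$
\delta_m:=\prod_{k=1}^sD_{\lfloor m/k\rfloor},\qquad
\Delta:=\delta_n\prod_{i=1}^h d^{10\beta_i}\delta_{5\beta_i}.
$$
To a power series $f(x)$ we attach the matrix $A_n(f)$ with entries
\begin{equation}
\Delta\cdot[x^k]\left\{\binom{j+x}{l}\,\frac1{v!}\left(\frac d{dx}\right)^v\bigl(f(x)P_j(x)\bigr)\right\}.
\label{matrix}
\end{equation}
The rows are indexed by the pairs $(j,k)$ with $0\le j<n$, $0\le k\le r+h$. The columns are indexed by the pairs $(l,v)$ with $0\le l<n$, $0\le v<r$, so there are
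$$
N:=rn
$$
columns. The map $f\mapsto A_n(f)$ is linear. Since $k+v\le2r+h-1\le s$, the matrix depends only on the coefficients of $1,x,\ldots,x^s$ in $f$.

\begin{lemma}\label{l1}
The function $R(t):=K(t+1)/K(t)$ belongs to $\Q(t)$. The degrees of its numerator and denominator add up to at most $B$, and
$$
\sum_{z\in\omega+\Z}\ord_{t=z}R=\sigma(\omega),\qquad\omega\in\Q.
$$
\end{lemma}

\begin{proof}
Put $y=a_i+4e_i\beta_i+b_it$. The $i$-th factor of $R$ is $(\Gamma(y+b_i)/\Gamma(y))^{e_i}$. It equals $(y)_{b_i}^{\,e_i}$ if $b_i>0$ and $(y+b_i)_{|b_i|}^{-e_i}$ if $b_i<0$. In both cases it is a product of $|b_i|$ linear polynomials, each with exponent $e_i\sgn b_i$. Their roots are the points $t$ at which $a_i+b_it$ runs through $|b_i|$ consecutive integers. These points represent exactly once each class $\omega+\Z$ with $a_i+b_i\omega\in\Z$. Summing over $i$ proves the lemma.
\end{proof}

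\section{Binomial polynomials}\label{s3}

Estimates of the following kind are classical. We include the proof because the dependence on $s$ matters.

\begin{lemma}\label{l2}
Let $m\ge0$ and $b$ be integers, and let $a\in\frac1d\Z$. Then
$$
d^{2m}\delta_m\cdot[x^k]\frac{(a+bx)_m}{m!}\in\Z,\qquad 0\le k\le s.
$$
\end{lemma}

\begin{proof}
Let $p$ be a prime and $v_p$ the $p$-adic valuation. If $p\mid d$, it is enough to note that $d^m(a+bx)_m\in\Z[x]$ and $v_p(m!)\le m\le v_p(d^m)$.

Suppose that $p\nmid d$. The number $[x^k](a+bx)_m$ is $b^k$ times a sum of products, each obtained from $a(a+1)\cdots(a+m-1)$ by deleting $k$ factors. For every $\nu\ge1$, at least $\lfloor m/p^\nu\rfloor-k$ of the remaining factors are divisible by $p^\nu$ in $\Z_p$. Since $v_p(m!)=\sum_{\nu\ge1}\lfloor m/p^\nu\rfloor$, we get
$$
v_p\left([x^k]\frac{(a+bx)_m}{m!}\right)\ge-\sum_{\nu\ge1}\min\left(s,\left\lfloor\frac m{p^\nu}\right\rfloor\right).
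$$
The last sum counts the pairs $(u,\nu)$ of positive integers with $u\le s$ and $up^\nu\le m$. Hence it equals $v_p(\delta_m)$.
\end{proof}

\begin{lemma}\label{l3}
The entries of $A_n(f)$ are linear forms in $[x^0]f,\ldots,[x^s]f$ with integer coefficients. Moreover,
\begin{equation}
\Delta\, e^{21Bn}\le e^{\Lambda n}.
\label{Delta}
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion, apply Lemma \ref{l2} to each factor of $P_j$ and, with $d=1$, to $\binom{j+x}{l}=(j-l+1+x)_l/l!$. Note that $\delta_m$ divides $\delta_{m'}$ if $m\le m'$.

Hanson's inequality $D_m\le3^m$ \cite{ha} gives $\log\delta_m\le1.1\,m(1+\log s)$. Therefore
$$
\log\Delta+21Bn\le Bn\,(6.6\log s+10\log d+27.6).
$$
Since $s>177$, we have $27.6<7.4\log s$, and (\ref{Delta}) follows.
\end{proof}

\section{The rank of the matrices $A_n(f)$}

Write $\partial=d/dt$. For a differential operator $L=\sum_vC_v(t)\partial^v$ with coefficients in $\Q(t)$ and an integer $j$, put
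$$
L_j:=\sum_vC_v(j+x)\left(\frac d{dx}\right)^v.
$$

\begin{lemma}\label{l4}
Let $R\in\Q(t)$ be a non-zero rational function whose numerator and denominator have degrees adding up to at most $B$. Suppose that
\begin{equation}
\sum_{z\in\omega+\Z}\ord_{t=z}R\ne0\qquad\text{for some }\omega\in\Q.
\label{class}
\end{equation}
Let $r\ge1$, $h\ge0$ and $n\ge2Br^3$ be integers. Let $Z_0,\ldots,Z_{n-1}\in\Q[x]$ satisfy
$$
\ord_{x=0}Z_j\le h\quad(0\le j<n),\qquad Z_{j+1}(x)=R(j+x)Z_j(x)\quad(0\le j<n-1).
$$
Finally, let $L\ne0$ be an operator of order less than $r$ whose coefficients are polynomials in $\Q[t]$ of degree less than $n$. Then at least one of the polynomials $L_jZ_j$, $0\le j<n$, is not divisible by $x^{r+h+1}$.
\end{lemma}

\begin{proof}
Define an additive map $\tau$ on operators by
$$
\tau\Bigl(\sum_vC_v(t)\partial^v\Bigr):=\Bigl(\sum_vC_v(t+1)\partial^v\Bigr)\circ R(t).
$$
It preserves the order, and $\tau(g(t)M)=g(t+1)\tau M$ for $g\in\Q(t)$. For every operator $M$ we have $M_{j+1}Z_{j+1}=(\tau M)_jZ_j$. By induction,
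\begin{equation}
L_{j+u}Z_{j+u}=(\tau^uL)_jZ_j,\qquad 0\le j\le j+u<n.
\label{shift}
\end{equation}

Let $\rho-1$ be the order of $L$. We first show that $L,\tau L,\ldots,\tau^{\rho-1}L$ are linearly independent over $\Q(t)$. Otherwise they span a $\tau$-stable $\Q(t)$-vector space $\mathcal V$ of dimension less than $\rho$. Suppose that $\mathcal V$ contains an operator of order $k\ge1$, which we normalize as $M=\partial^k+g(t)\partial^{k-1}+\cdots$. Then $\mathcal V$ also contains
$$
R^{-1}\tau M-M=\left(k\frac{R'(t)}{R(t)}+g(t+1)-g(t)\right)\partial^{k-1}+\cdots.
$$
The residues of $g(t+1)-g(t)$ at the points of $\omega+\Z$ add up to zero. By (\ref{class}), those of $kR'/R$ do not. So the displayed operator has order exactly $k-1$. Starting from $L$, we find in $\mathcal V$ operators of all the orders $\rho-1,\ldots,1,0$. Hence $\dim\mathcal V\ge\rho$, a contradiction.

Next we bound degrees. If $L=\sum C_v\partial^v$, then
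$$
\tau^uL=\Bigl(\sum_vC_v(t+u)\partial^v\Bigr)\circ R_u(t),\qquad R_u(t):=R(t)R(t+1)\cdots R(t+u-1).
$$
Let $U(t)$ be the product of the denominators of $R(t),\ldots,R(t+r-1)$. For $u<r$, both $U$ and $UR_u$ are polynomials of degree at most $Br$. It follows that $U^rR_u^{(v)}$ is a polynomial of degree at most $Br^2$ for $u,v<r$. Hence
$$
U^r\,\tau^uL=\sum_{v=0}^{\rho-1}C_{uv}(t)\partial^v,\qquad C_{uv}\in\Q[t],\qquad\deg C_{uv}\le n+Br^2.
$$
By the independence just proved, $W:=\det(C_{uv})_{0\le u,v<\rho}$ is a non-zero polynomial. Its degree is at most $r(n+Br^2)$.

Now suppose that every $L_jZ_j$ is divisible by $x^{r+h+1}$. For $0\le j\le n-r$, formula (\ref{shift}) gives
$$
\sum_{v=0}^{\rho-1}C_{uv}(j+x)Z_j^{(v)}(x)\equiv0\pmod{x^{r+h+1}},\qquad 0\le u<\rho.
$$
Multiplying by the adjugate matrix, we get $W(j+x)Z_j(x)\equiv0\pmod{x^{r+h+1}}$. So $W$ vanishes to order at least $r+1$ at each of the points $0,1,\ldots,n-r$, and
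$$
(r+1)(n-r+1)\le r(n+Br^2).
$$
This means $n\le Br^3+r^2-1<2Br^3$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{l5}
Let $n\ge2Br^3$. For every $E\in\Q[x]$ with $E(0)\ne0$, the matrix $A_n(E)$ has rank $N$.
\end{lemma}

\begin{proof}
Put $Z_j:=E\,P_j\prod_im_{ij}!$. By (\ref{cond}), (\ref{ordP}), (\ref{KP}) and Lemma \ref{l1}, these polynomials and the function $R(t)=K(t+1)/K(t)$ satisfy the hypotheses of Lemma \ref{l4}. Suppose that the columns of $A_n(E)$ satisfy a linear relation with coefficients $y_{lv}\in\Q$, not all zero. Then
$$
L:=\sum_{l<n}\sum_{v<r}y_{lv}\binom tl\frac{\partial^v}{v!}
$$
is a non-zero operator. By (\ref{matrix}), all the $L_jZ_j$ are divisible by $x^{r+h+1}$, which contradicts Lemma \ref{l4}.
\end{proof}

Note that the lower bound for $n$ in Lemma \ref{l5} does not depend on $E$.

\section{Estimates for the minors of $A_n(f)$}

\begin{lemma}\label{l6}
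Let $n$ be large. If $|[x^k]f|\le\varepsilon$ for $0\le k\le s$, then every entry of $A_n(f)$ has absolute value at most $\varepsilon e^{\Lambda n}$.
\end{lemma}

\begin{proof}
For a positive integer $T$, and for $|t|\le T$ and $l<n$, we have
\begin{equation}
\left|\binom tl\right|\le\frac{(T)_l}{l!}\le2^{T+n}.
\label{binom}
\end{equation}
Let $|x|\le1$. Then $|\binom{j+x}l|\le4^n$, and each factor of $P_j(x)$ is bounded by
$$
\frac{(|a_i|+|b_i|+1)_{m_{ij}}}{m_{ij}!}=n^{O(1)}.
$$
By Cauchy's inequalities, the entries (\ref{matrix}) are at most $\varepsilon\Delta4^nn^{O(1)}$. It remains to apply (\ref{Delta}).
\end{proof}

For $f=\Phi$, the entries of one column come from the Taylor expansions of a single holomorphic function at the points $0,1,\ldots,n-1$. This makes the large minors very small.

\begin{lemma}\label{l7}
Let $n$ be large and $0\le\rho\le N$. Every $\rho\times\rho$ minor of $A_n(\Phi)$ has absolute value at most
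$$
2\,\rho!^2\,e^{\Lambda n\rho}\,3^{-\rho(\rho-1)/2}.
$$
\end{lemma}

\begin{proof}
Put
$$
G(t):=K(t)\prod_{i=1}^h\beta_i^{-w_i(t)},\qquad
\lambda:=c+\sum_{i=1}^he_ib_i\log\beta_i,\qquad
\mu_j:=\prod_{i=1}^h\frac{\beta_i^{m_{ij}}}{m_{ij}!\,\Gamma(a_i)^{e_i}}.
$$
Then (\ref{phi}) and (\ref{KP}) give
\begin{equation}
\Phi(x)P_j(x)=\mu_j\,e^{\lambda x}\,G(j+x).
\label{key}
\end{equation}
The number $\lambda$ does not depend on $j$, and $e^{|\lambda|}=n^{O(1)}$. Since $\beta^m/m!\le e^\beta$, we also have $\mu_j=O(e^{Bn})$.

Let us estimate $G$ in the disc $|t|\le3n+1$. Write $\operatorname{Re}w_i(t)=u\beta_i$, where $1-1/n\le u\le7+1/n$. For a fixed real $a$ and large $n$, the function $\Gamma(a+w_i(t))$ is holomorphic in this disc. Stirling's formula gives
$$
\bigl|\Gamma(a+w_i(t))\,\beta_i^{-w_i(t)}\bigr|\le\Gamma(a+u\beta_i)\,\beta_i^{-u\beta_i}
\le n^{O(1)}e^{\beta_iu(\log u-1)}\le e^{7\beta_i},
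$$
because $7(\log7-1)<6.7$. This bounds the factors of $G$ with $e_i=1$. For $e_i=-1$ we use in addition
$$
\frac1{\Gamma(a_i-w_i(t))}=\frac{\sin\pi(a_i-w_i(t))}{\pi}\,\Gamma(1-a_i+w_i(t)),
$$
where the sine is at most $e^{\pi|b_i|(3n+1)}\le e^{9.5\beta_i}$ in absolute value. Thus $G$ is holomorphic in the disc, and $|G(t)|\le e^{16.5Bn}$ there.

Now define
$$
F_{lv}(t):=\binom tl\frac{(\partial+\lambda)^vG(t)}{v!}=\sum_{m=0}^\infty\varphi_{m,lv}\Bigl(\frac tn\Bigr)^m.
$$
By (\ref{binom}) and Cauchy's inequalities, for $|t|\le3n$ and large $n$ we have
$$
|F_{lv}(t)|\le n^{O(1)}16^ne^{16.5Bn}\le e^{19.5Bn}.
$$
Therefore
\begin{equation}
|\varphi_{m,lv}|\le e^{19.5Bn}\,3^{-m}.
\label{vbound}
\end{equation}
By (\ref{key}), the entry (\ref{matrix}) of $A_n(\Phi)$ equals
$$
\Delta\mu_j\,[x^k]\bigl(e^{\lambda x}F_{lv}(j+x)\bigr)=\sum_{m=0}^\infty\chi_{jk,m}\,\varphi_{m,lv},
$$
where
$$
\chi_{jk,m}:=\Delta\mu_j\,[x^k]\left(e^{\lambda x}\Bigl(\frac{j+x}n\Bigr)^m\right).
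$$
On the circle $|x|=1$ we have $|j+x|\le n$. Hence, uniformly in $m$,
\begin{equation}
|\chi_{jk,m}|\le\Delta|\mu_j|e^{|\lambda|}\le\Delta e^{1.5Bn}.
\label{ubound}
\end{equation}
All the series converge absolutely, so we can apply the Cauchy--Binet formula. By (\ref{vbound}), (\ref{ubound}) and (\ref{Delta}), a minor of order $\rho$ is at most
$$
\rho!^2e^{\Lambda n\rho}\sum_{0\le m_1<\cdots<m_\rho}3^{-m_1-\cdots-m_\rho}
=\rho!^2e^{\Lambda n\rho}\,3^{-\rho(\rho-1)/2}\prod_{u=1}^\rho\frac1{1-3^{-u}}.
$$
Finally, $\prod_{u\ge1}(1-3^{-u})\ge1-\sum_{u\ge1}3^{-u}=1/2$.
\end{proof}

\section{Proof of Theorem 1}\label{s6}

Suppose that $|q\alpha_k-p_k|\le q^{-\eta}$ for $k=1,\ldots,s$. Put
$$
Q:=\log q,\qquad n:=\left\lceil\frac{\eta Q}{2\Lambda}\right\rceil.
$$
We may assume that $q$ is so large that Lemmas \ref{l5}--\ref{l7} apply. Define
$$
E(x):=s!\left(q+\sum_{k=1}^sp_k\frac{x^k}{k!}\right)\in\Z[x],\qquad f:=E-s!\,q\,\Phi.
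$$
Then $E(0)\ne0$, and $|[x^k]f|\le s!\,q^{-\eta}$ for $0\le k\le s$. By Lemmas \ref{l3} and \ref{l5}, some $N\times N$ minor $\mathcal D$ of the matrix
$$
A_n(E)=s!\,q\,A_n(\Phi)+A_n(f)
$$
is a non-zero integer.

Expand $\mathcal D$ by multilinearity and Laplace's rule. We obtain at most $4^N$ terms. Up to sign, each term is the product of a minor of $s!\,qA_n(\Phi)$ of some order $\rho$ and a minor of $A_n(f)$ of order $N-\rho$. Lemmas \ref{l6} and \ref{l7} give
$$
1\le|\mathcal D|\le2\,(4\,s!)^NN!^2\,e^{\Lambda nN}\max_{0\le\rho\le N}q^{\rho-\eta(N-\rho)}\,3^{-\rho(\rho-1)/2}.
$$
Since $\eta\le1$, for all $\rho\ge0$ we have
$$
(1+\eta)\rho Q-\frac{\log3}2\rho^2\le\frac{2Q^2}{\log3}\le2Q^2.
$$
Taking logarithms and recalling that $N=rn$, we get
$$
0\le rn(\Lambda n-\eta Q)+2Q^2+O(n\log n)=\left(2-\frac{r\eta^2}{4\Lambda}\right)Q^2+O(Q\log Q).
$$
On the other hand, by (\ref{param}),
$$
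\frac{r\eta^2}{4\Lambda}\ge\frac{0.49\cdot256}{56}=2.24.
$$
Hence $Q$ is bounded by an effectively computable constant, and the theorem is proved. \qed

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
Let $\kappa$ be the dimension in Corollary \ref{c1}. We must show that $\kappa\ge1/\eta$. This is clear if $\eta>1$, so suppose that $\eta\le1$. By Theorem \ref{t1}, the numbers $\alpha_1,\ldots,\alpha_s$ are not all rational, so $\kappa\ge2$. Choose a basis $1,\vartheta_1,\ldots,\vartheta_{\kappa-1}$ of the space and a positive integer $T$ such that
$$
T\alpha_k\in\Z+\Z\vartheta_1+\cdots+\Z\vartheta_{\kappa-1},\qquad 1\le k\le s.
$$
By Dirichlet's theorem, there are infinitely many positive integers $q'$ for which every $q'\vartheta_i$ is within $(q')^{-1/(\kappa-1)}$ of an integer. For $q=Tq'$, every $q\alpha_k$ is then within $Cq^{-1/(\kappa-1)}$ of an integer, where $C$ does not depend on $q$. Theorem \ref{t1} now gives $1/(\kappa-1)\le\eta$, as required.

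Corollary \ref{c2} is the case $h=1$, $a_1=\xi$, $b_1=e_1=1$, $c=0$, after multiplication by $\Gamma(\xi)$.
\end{proof}

\section{Proof of Theorem 2}

We use two properties of $\Gamma_p\colon\Z_p\to\Z_p^\times$ proved in \cite{mo}. First, $\Gamma_p(0)=1$, and $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ if $y\in\Z_p^\times$ and $-1$ if $y\in p\Z_p$. Second, $\Gamma_p$ is given by a convergent power series on $p^\nu\Z_p$ for some $\nu\ge1$.

Put $d:=p^{\nu+1}$ and, from now on,
$$
\Phi(x):=\Gamma_p(d\,x)=\sum_{k=0}^\infty\theta_kx^k,\qquad |\theta_k|_p\le C_1p^{-k}.
$$
Here and below, $C_1,C_2,\ldots$ are positive constants depending only on $p$. The numbers $\theta_0=1,\theta_1,\ldots,\theta_s$ span the space in Theorem \ref{t2}. Let $\kappa$ be its dimension.

Let $u$ run through the $B:=d(1-1/p)$ integers in $(0,d)$ that are prime to $p$. We define $A_n(f)$ by (\ref{matrix}) with the new data
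$$
h:=0,\qquad r:=\left\lfloor\frac{s+1}2\right\rfloor,\qquad P_j(x):=\prod_u\frac{(u/d+x)_j}{j!},\qquad \Delta:=\delta_n(d^{2n}\delta_n)^B.
$$
By Lemma \ref{l2}, the entries are again integer linear forms in $[x^0]f,\ldots,[x^s]f$. The proof of Lemma \ref{l5} applies with $R(t)=\prod_u(t+u/d)$ and $Z_j=j!^BEP_j$. Also, as in Lemmas \ref{l3} and \ref{l6}, for large $n$ and $E\in\Z[x]$ the entries of $A_n(E)$ have ordinary absolute value at most
\begin{equation}
e^{C_2n\log s}\max_{k\le s}\bigl|[x^k]E\bigr|.
\label{preal}
\end{equation}

We need a substitute for Lemma \ref{l7}. The functional equation gives the identity of power series
$$
\Phi(j+x)=\pm\,(d^{\,j}j!)^B\,P_j(x)\Phi(x).
$$
So the entry (\ref{matrix}) of $A_n(\Phi)$ equals
$$
\pm\,\Delta\,(d^{\,j}j!)^{-B}\sum_{m=0}^\infty\varphi_{m,lv}\,[x^k](j+x)^m,\qquad\text{where}\quad
\binom tl\frac{\Phi^{(v)}(t)}{v!}=\sum_{m=0}^\infty\varphi_{m,lv}t^m.
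$$
We have $|\varphi_{m,lv}|_p\le C_1p^{2n-m}$ and $|(d^{\,j}j!)^{-B}|_p\le(dp)^{Bn}$, while $\Delta$ and $[x^k](j+x)^m$ are integers. By the Cauchy--Binet formula, every minor of $A_n(\Phi)$ of order $\rho$ has $p$-adic absolute value at most
\begin{equation}
e^{C_3n\rho}\,p^{-\rho(\rho-1)/2}.
\label{pminor}
\end{equation}

Choose a basis $1,\vartheta_1,\ldots,\vartheta_{\kappa-1}\in\Z_p$ of our space and a positive integer $T$ such that $T\theta_0,\ldots,T\theta_s$ are integer combinations of this basis. For a positive integer $M$, the vectors $(q,q_1,\ldots,q_{\kappa-1})\in\Z^\kappa$ with $q_i\equiv q\vartheta_i\pmod{p^M}$ form a lattice of index $p^{M(\kappa-1)}$. By Minkowski's theorem, it contains a non-zero vector whose coordinates are at most $p^{M(1-1/\kappa)}<p^M$ in absolute value. For this vector $q\ne0$, since otherwise all the $q_i$ would vanish too.

Put $Q:=M\log p$. Replacing each $q\vartheta_i$ by $q_i$ in the numbers $Tq\theta_k$, we obtain the coefficients of a polynomial $E\in\Z[x]$ such that $E(0)=Tq\ne0$ and
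$$
\bigl|[x^k]E\bigr|=O\bigl(e^{Q(1-1/\kappa)}\bigr),\qquad\bigl|[x^k](E-Tq\Phi)\bigr|_p\le e^{-Q},\qquad 0\le k\le s.
$$
In this section, the constants in the symbols $O$ are independent of $M$.

Now put $\Lambda:=C_2\log s+C_3$, $n:=\lceil Q/(2\kappa\Lambda)\rceil$ and $N:=rn$. For large $M$, some $N\times N$ minor $\mathcal D$ of $A_n(E)$ is a non-zero integer. By (\ref{preal}),
$$
\log|\mathcal D|\le NQ(1-1/\kappa)+C_2nN\log s+O(n\log n).
$$
Expanding $\mathcal D$ as in Section \ref{s6} and using (\ref{pminor}), we get
\begin{align*}
\log|\mathcal D|_p&\le C_3nN+\max_{0\le\rho\le N}\left(-(N-\rho)Q-\frac{\rho(\rho-1)}2\log p\right)\\
&\le C_3nN-NQ+\frac{Q^2}{2\log p}+O(n).
\end{align*}
Since $|\mathcal D|\,|\mathcal D|_p\ge1$, it follows that
$$
0\le rn\left(\Lambda n-\frac Q\kappa\right)+\frac{Q^2}{2\log p}+O(n\log n)
=\left(\frac1{2\log p}-\frac r{4\kappa^2\Lambda}\right)Q^2+O(Q\log Q).
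$$
Letting $M\to\infty$, we find $\kappa^2\ge r\log p/(2\Lambda)$. As $r\ge s/2$ and $\Lambda\le C_4\log s$, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ap} A.~I.~Aptekarev (ed.), \emph{Rational approximation of Euler's constant and recurrence relations}, Current Problems in Mathematics, vol.~9, Steklov Mathematical Institute, Moscow, 2007.

\bibitem{br} K.~Ball, T.~Rivoal, \emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent. Math. {\bf146} (2001), 193--207.

\bibitem{fa} Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, September 2026.

\bibitem{fi} S.~Fischler, \emph{Linear independence of odd zeta values using Siegel's lemma}, arXiv:2109.10136.

\bibitem{flsz} S.~Fischler, L.~Lai, J.~Sprang, W.~Zudilin, \emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem{fb} A.~Fradin, A.~Bendahi, \emph{On the algebraic independence of families of gamma derivatives}, arXiv:2612.20550.

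\bibitem{ha} D.~Hanson, \emph{On the product of the primes}, Canad. Math. Bull. {\bf15} (1972), 33--37.

\bibitem{hp} Kh.~Hessami Pilehrood, T.~Hessami Pilehrood, \emph{Rational approximations to values of Bell polynomials at points involving Euler's constant and zeta values}, arXiv:1011.3833.

\bibitem{ka} R.~Kalisch, T.~Monderer, E.~Leibtag, S.~Weinbaum, M.~Shalyt, I.~Kaminer, \emph{An infinite family of Ap\'ery-like recurrences for Euler's constant}, arXiv:2610.13919.

\bibitem{la} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque {\bf198--200} (1991), 209--230.

\bibitem{li} J.~Li, \emph{Dimension and irrationality in Chowla--Milnor spaces}, arXiv:2612.44802.

\bibitem{mo} Y.~Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf22} (1975), 255--266.

\bibitem{oa} OpenAI, \emph{Algebraic independence of odd zeta values}, preprint, December 2026 (as quoted in \cite{fb}).

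\bibitem{po} M.~R.~Powers, \emph{``Infinitely often'' transcendence of Gamma-function derivatives}, arXiv:2601.18474.

\bibitem{ri} T.~Rivoal, \emph{Rational approximations for values of derivatives of the Gamma function}, Trans. Amer. Math. Soc. {\bf361} (2009), 6115--6149.

\bibitem{sh} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, Berlin, 1989.

\bibitem{wv} T.~Wolfs, W.~Van Assche, \emph{Rational approximation of Euler's constant using multiple orthogonal polynomials}, arXiv:2404.09799.

\end{thebibliography}

\end{document}
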